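# On the increments of processes in random scenery

Claude

*Autonomous unpublished manuscript*

**Summary.** Let $G$ be the Kesten–Spitzer process, that is, a stable process of index $\alpha\in(1,2]$ in Brownian scenery. We find its exact modulus of continuity, the almost sure size of its large increments, and the dimension of its fast points. The constant predicted by the tail of $G(1)$ is the true modulus if and only if $\alpha\le(1+\sqrt5)/2$. For simple random walk in random scenery on $\mathbb Z$ we prove a Csörgő–Révész theorem and an Erdős–Rényi law. The critical window length is $(\log n)^3$.

**Running title.** Increments in random scenery.

## 1. Introduction

Let $\{X(t);\,t\ge0\}$ be a strictly stable Lévy process of index $1<\alpha\le2$, with $X(0)=0$ and local time $L(t,x)$. For $\alpha=2$ we take $X$ to be a standard Brownian motion. Let $B$ be a two-sided Brownian motion independent of $X$, and define
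$$G(t):=\int_{\mathbb R}L(t,x)\,dB(x),\qquad t\ge0. \tag{1.1}$$
Kesten and Spitzer [14] obtained $G$ as the scaling limit of random walk in random scenery. It has continuous paths and stationary increments, and it is self-similar of index $H$, where
$$H:=1-\frac1{2\alpha},\qquad \nu:=\frac{1+\alpha}{2\alpha}.$$
Its growth is known.

**Theorem A.** (Khoshnevisan and Lewis [16]; Csáki, König and Shi [8]) *The quantity $\limsup_{T\to\infty}G(T)/(T^H(\log\log T)^\nu)$ is almost surely a positive finite constant. For $\alpha=2$ it equals $2^{5/4}/3$.*

Our subject is the largest increment
$$I(T,a):=\sup\{|G(t)-G(s)|:\ 0\le s\le t\le T,\ t-s\le a\}.$$
We write $I_Y$ for the same functional of another process $Y$. Call $a_T$ *regular* if $0<a_T\le T$ and neither $a_T$ nor $T/a_T$ decreases. For a Brownian motion $W$ the answer is classical.

**Theorem B.** (Csörgő and Révész [9]) *For regular $a_T$,*
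$$\limsup_{T\to\infty}\frac{I_W(T,a_T)}{\sqrt{a_T(\log(T/a_T)+\log\log T)}}=\sqrt2,\qquad\text{a.s.}$$

Its companions are Lévy's modulus of continuity, the liminf theorem of Book and Shore [4], the Orey–Taylor theorem on fast points [20] and the Erdős–Rényi law [11]. To our knowledge none of these has been established for $G$ or for the walk. The tail of $G(1)$, found in [16], gives an upper bound by summing over windows. We shall see that this bound is not sharp in general.

The reason is suggested by a result on the principal value $Y(t)=\int_0^tds/W(s)$.

**Theorem C.** (Csáki and Hu [7]; see also [6]) *For regular $a_T$,*
$$\limsup_{T\to\infty}\frac{I_Y(T,a_T)}{\sqrt{a_T(\log\sqrt{T/a_T}+\log\log T)}}=\sqrt8,\qquad\text{a.s.}$$

The idea of [7] is to count independent trials through the returns of the driving process, instead of counting windows. This is why $\sqrt{T/a_T}$ replaces $T/a_T$. We carry this idea over to sceneries. A large increment of $G$ needs both an unusual piece of scenery and an unusual piece of path. By time $T$ the process $X$ has returned about $T^{1-1/\alpha}$ times to a typical visited place. So there are $T$ trials for the path, but only $T^{1/\alpha}$ for the scenery.

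To state the results, let $\|\cdot\|$ be the norm of $L^2(\mathbb R)$ and define $\kappa\in(0,\infty)$ by
$$\log\mathbb P(\|L(1,\cdot)\|^2\ge s)\sim-\kappa s^\alpha,\qquad s\to\infty \tag{1.2}$$
(see Lemma 3.2). For symmetric $X$, a variational formula for $\kappa$ is given in [5]. For Brownian motion $\kappa=3/2$. A scenery of probability $e^{-\sigma}$ and a path of probability $e^{-w}$ produce an increment of size
$$v(\sigma,w):=(2\sigma)^{1/2}(w/\kappa)^{1/(2\alpha)}.$$
Put
$$\Psi(A,C):=\max\{v(\sigma,w):\ \sigma,w\ge0,\ \sigma\le A,\ \sigma+w\le C\},\qquad K:=\Psi(1/\alpha,1).$$
The maximum is attained at $\sigma=\min(A,\alpha C/(\alpha+1))$, $w=C-\sigma$. The function $\Psi$ is non-decreasing in each variable and homogeneous of degree $\nu$.

**Theorem 1.1.** *Let $a_T$ be regular and $\ell_T:=\log(T/a_T)$.*

(i) *We have*
$$\limsup_{T\to\infty}\frac{I(T,a_T)}{a_T^H\,\Psi(\ell_T/\alpha+\log\log T,\ \ell_T+\log\log T)}=1,\qquad\text{a.s.} \tag{1.3}$$

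(ii) *If $\ell_T/\log\log\log T\to\infty$, then*
$$\liminf_{T\to\infty}\frac{I(T,a_T)}{a_T^H\ell_T^{\nu}}=K,\qquad\text{a.s.} \tag{1.4}$$
*If $\ell_T/\log\log T\to\infty$, the liminf is a limit.*

**Theorem 1.2.** *Let $\psi(h):=h^H(\log(1/h))^\nu$.*

(i) *Almost surely, $\lim_{h\to0}I(1,h)/\psi(h)=K$.*

(ii) *For $0<\lambda<K$ define $C_\lambda\in(0,1)$ by $\Psi(1/\alpha,C_\lambda)=\lambda$. The set*
$$F(\lambda):=\Big\{t\in[0,1]:\ \limsup_{h\downarrow0}\frac{|G(t+h)-G(t)|}{\psi(h)}\ge\lambda\Big\}$$
*has Hausdorff dimension $1-C_\lambda$ almost surely.*

Now let $S$ be a simple symmetric random walk on $\mathbb Z$. Let $(\zeta(x))_{x\in\mathbb Z}$ be i.i.d. and independent of $S$, with mean $0$ and variance $1$. Put $R(n):=\sum_{i<n}\zeta(S_i)$, and let $I_R$ be computed over integer times.

**Theorem 1.3.** *Suppose that $\mathbb Ee^{t|\zeta(0)|}<\infty$ for some $t>0$. If $a_T$ is regular and $a_T/(\log T)^3\to\infty$, then Theorem 1.1 with $\alpha=2$ holds for $I_R$ in place of $I$.*

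Let $\mathcal I(x):=\sup_\theta\{\theta x-\log\mathbb Ee^{\theta\zeta(0)}\}$. For functions $g,\phi$ on $\mathbb R$ write $\mathcal S(g):=\int\mathcal I(g(x))\,dx$ and $\mathcal E(\phi):=\frac12\|\phi'\|^2$.

**Theorem 1.4.** *Suppose that $\zeta(0)$ is bounded, and let $a_n=\lfloor q(\log n)^3\rfloor$ with $q>0$. Then almost surely*
$$\lim_{n\to\infty}\max_{0\le i\le n}\frac{R(i+a_n)-R(i)}{a_n}=\sup\Big\{\int g\phi^2:\ \|\phi\|=1,\ \mathcal S(g)\le\tfrac12,\ \mathcal S(g)+q\,\mathcal E(\phi)\le1\Big\}. \tag{1.5}$$

**Remark 1.** Summing the tail of $G(1)$ over windows ignores the constraint on $\sigma$ and leads to the constant $\Psi(1,1)$. This equals $K$ exactly when $\alpha/(\alpha+1)\le1/\alpha$, that is, when $\alpha\le(1+\sqrt5)/2$.

**Remark 2.** For $\alpha=2$ we get $K=3^{-1/4}$, whereas $\Psi(1,1)=2^{5/4}/3$. With $r=\log\log T$, the factor $\Psi$ in (1.3) is
$$\tfrac{2^{5/4}}3(\ell_T+r)^{3/4}\ \text{ if }a_T\ge\frac T{(\log T)^2},\qquad \big(\tfrac13\ell_T(\ell_T+2r)^2\big)^{1/4}\ \text{ otherwise}.$$
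The dimension of $F(\lambda)$ is $1-3^{4/3}2^{-5/3}\lambda^{4/3}$ for $\lambda^4\le1/6$, and $\frac12-\frac32\lambda^4$ for $1/6\le\lambda^4<1/3$.

**Remark 3.** As $q\to0$, the right side of (1.5) tends to $\operatorname{ess\,sup}\zeta(0)$. Cutting windows into pieces shows that this is the limit whenever $1\le a_n=o((\log n)^3)$. In particular the order $(\log T)^3$ in Theorem 1.3 cannot be lowered.

**Remark 4.** The closest earlier result that we know is the modulus of iterated Brownian motion [15], where the outer process is also seen only on the range of the inner one. The moment computation in Lemma 3.3 is modelled on the parabolic Anderson model [13]. Variational problems like (1.5), without the constraint $\mathcal S(g)\le\frac12$, govern the annealed deviations in [1] and [12].

Section 2 lists the facts we quote, and Section 3 contains the probability estimates. The two parts of Theorem 1.1 are proved in Sections 4 and 5, and Theorems 1.2–1.4 in Sections 6–8. The letter $c$ stands for positive constants that may change from line to line and may depend on the laws of $X$ and $\zeta(0)$. We abbreviate $L(t,\cdot)$ to $L(t)$.

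## 2. Facts

**Fact 2.1.** (Kasahara; [3, §4.12]) *Let $Z\ge0$, $\beta>1$ and $k>0$. Then $\log\mathbb P(Z\ge z)\sim-kz^\beta$ as $z\to\infty$ if and only if $\log\mathbb Ee^{xZ}\sim\sup_{z\ge0}(xz-kz^\beta)$ as $x\to\infty$.*

**Fact 2.2.** (See [18], [19].)

(a) *If $Z<\infty$ is the supremum of a separable centred Gaussian process with variances at most $s$, then $\mathbb Ee^{\theta Z}\le\exp(\theta\,\mathbb EZ+\theta^2s/2)$ for $\theta\ge0$.*

(b) (Gebelein) *If $g,g'$ are jointly normal with correlation $\varrho\ge0$, then the correlation of $f(g)$ and $f'(g')$ is at most $\varrho$, for all square integrable $f(g)$, $f'(g')$.*

(c) (Slepian) *For a Gaussian vector with standard normal coordinates, $\mathbb P(\max_ig_i<u)$ is non-decreasing in each correlation.*

**Fact 2.3.** ([2, Ch. VIII]) *The density of $X(t)$ is at most $ct^{-1/\alpha}$, and $\mathbb E\sup_{s\le t}|X(s)|=ct^{1/\alpha}$. For every $r>0$,*
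$$\liminf_{t\to\infty}t^{-1}\log\mathbb P\big(\sup_{s\le t}|X(s)|\le r\big)\ge-cr^{-\alpha}.$$

Let $\Sigma$ be the right-continuous step function with $\Sigma(0)=0$ and a jump $\zeta(x)$ at each integer $x$.

**Fact 2.4.** (Komlós, Major and Tusnády [17]) *Under the moment assumption of Theorem 1.3, $\Sigma$ and $B$ can be coupled so that $\Sigma(x)-B(x)=O(\log|x|)$ almost surely as $|x|\to\infty$.*

**Fact 2.5.** (See [22].) *Let $\alpha=2$ and $\varepsilon>0$. Almost surely, for all large $t$, $L(t,x)\ge t^{1/2-\varepsilon}$ whenever $|x|\le t^{1/2-\varepsilon}$.*

**Fact 2.6.** (See [10].) *Let $W$ be a Brownian motion and $g$ a bounded step function.*

(a) *The operator $f\mapsto\mathbb E_x[\exp(\int_0^tg(W(s))ds)f(W(t))]$ has norm $e^{t\lambda_0(g)}$ on $L^2(\mathbb R)$, where $\lambda_0(g)=\sup_{\|\phi\|=1}\{\int g\phi^2-\mathcal E(\phi)\}$.*

(b) *Let $r>1$, $\eta>0$, and let $\phi$ be smooth and supported in $(-r,r)$, with $\|\phi\|=1$. Uniformly in $|x|\le1$,*
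$$\mathbb P_x\Big(\sup_{s\le t}|W(s)|<r,\ \frac1t\int_0^tg(W(s))\,ds\ge\int g\phi^2-\eta\Big)\ge e^{-t\mathcal E(\phi)-o(t)}.$$

## 3. Probability estimates

For the upper bounds we smooth the scenery. Given a probability density $\varphi\in C_c^\infty(\mathbb R)$, put
$$V(x):=\int\varphi(u-x)\,dB(u),\qquad G_y(t):=\int_0^tV(y+X(s))\,ds.$$
The field $V$ is smooth and stationary. Given $X$, the process $G_y(t)$ is centred Gaussian. Since convolution with $\varphi$ does not increase the $L^2$ norm, the conditional standard deviation of $G_y(t)-G_{y'}(t')$ is at most
$$d\big((t,y),(t',y')\big):=\|L(t,\cdot-y)-L(t',\cdot-y')\|.$$
Also $G_0(t)\to G(t)$ in $L^2(\mathbb P)$ as $\varphi$ shrinks to the point mass at $0$.

**Lemma 3.1.** *Let $\mu:=\mathbb E[\sup_{0\le t,y\le1}|G_y(t)|\mid X]$. There is $c$, independent of $\varphi$, such that for $\theta\ge0$,*
$$\log\mathbb Ee^{\theta\mu}\le c(1+\theta^2),\qquad\log\mathbb Ee^{\theta\|L(1)\|}\le c(1+\theta^2).$$

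**Proof.** Write $\|\cdot\|_k$ for the norm of $L^k(\mathbb P)$, $k\ge2$. Let $\mathbb Ee^{i\xi X(t)}=e^{-t\chi(\xi)}$ and $\tau:=1/\operatorname{Re}\chi(\xi)=c|\xi|^{-\alpha}$.

The Fourier transform of $L(t)$ is $\widehat L_t(\xi)=\int_0^te^{i\xi X(s)}ds$. Its conditional expectation given the path up to time $u\le t$ differs from $\widehat L_u(\xi)$ by at most $\tau$. This martingale therefore moves by at most $3\tau$ over a time interval of length $\tau$. Azuma's inequality gives $\|\widehat L_t(\xi)\|_k^2\le ck\,t\tau$ when $\tau\le t$, and always $|\widehat L_t(\xi)|\le t$. Hence
$$\|\widehat L_t(\xi)\|_k^2\le ck\,t\min(1,|\xi|^{-\alpha}),\qquad t\le1.$$
By Plancherel's formula and Minkowski's inequality, for $t,y\in[0,1]$,
$$\big\|\,\|L(t)\|\,\big\|_k^2\le ck\,t,$$
$$\big\|\,\|L(t,\cdot-y)-L(t)\|\,\big\|_k^2\le ck\int\min(1,\xi^2y^2)\min(1,|\xi|^{-\alpha})\,d\xi\le ck\,y^{\alpha-1}.$$
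The first bound proves the assertion about $L(1)$. Together they show that $\|d(z,z')\|_k\le c\sqrt k\,|z-z'|^b$ on $[0,1]^2$, where $b=(\alpha-1)/2$.

Fix $k_0>2/b$. Let $\mathcal P_j$ be the set of pairs of neighbouring points in the grid of mesh $2^{-j}$ in $[0,1]^2$. Chaining and conditional Gaussian moments give
$$\mu\le c\sum_{j\ge0}\Big(\sum_{(z,z')\in\mathcal P_j}d(z,z')^{k_0}\Big)^{1/k_0}.$$
For $k\ge k_0$ it follows that $\|\mu\|_k\le c\sqrt k\sum_j4^{j/k_0}2^{-bj}\le c\sqrt k$, which is enough. ∎

The next lemma is essentially known (compare [16] and [5]). We include its short proof.

**Lemma 3.2.** *Relation (1.2) holds with some $\kappa\in(0,\infty)$.*

**Proof.** By the triangle inequality and the independence of increments, $f(t):=\log\mathbb Ee^{\|L(t)\|}$ is subadditive. It is non-decreasing, and finite by Lemma 3.1. So $f(t)/t$ has a finite limit $b$.

If $|X|\le r$ on $[0,t]$, then $\|L(t)\|\ge t/\sqrt{2r}$. Fact 2.3 gives $b\ge(2r)^{-1/2}-cr^{-\alpha}$, which is positive for large $r$. Since $\|L(t)\|$ has the law of $t^H\|L(1)\|$, we get $\log\mathbb Ee^{x\|L(1)\|}\sim bx^{1/H}$. The exponent conjugate to $1/H$ is $2\alpha$, and Fact 2.1 applies. ∎

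Let $\mathcal N(T,z)$ be the number of integers $k\in[0,T]$ such that $|G(t+s)-G(t)|>z$ for some $t\in[k,k+1]$ and $s\in[0,1]$. The following is our main estimate.

**Lemma 3.3.** *For $0<\varepsilon<1$ there is $A_0$ with the following property. Let $T,M\ge1$ and $r\ge0$, and put*
$$A=\tfrac1\alpha\log T+r,\qquad C=\log(T/M)+r.$$
*If $A\ge A_0$ and $C\ge\varepsilon A$, then*
$$\mathbb P\big(\mathcal N(T,(1+\varepsilon)\Psi(A,C))\ge M\big)\le\exp(-r-\varepsilon^2A/4). \tag{3.1}$$

**Proof.** It suffices to prove (3.1) for $G_0$, uniformly in $\varphi$. Indeed, along a suitable sequence of densities $G_0\to G$ almost surely at all rational times. Then $\mathcal N$ is at most the liminf of its smoothed versions, and Fatou's lemma applies.

Fix $\theta>0$ and integers $1\le m\le N$. Put $t_j=j/N$ and $n=N+1$. Let $O_j$ be the oscillation of $G_0$ on $[t_{j-1},t_j]$. Let $\Lambda^+(y)$ be the conditional expectation, given $V$, of
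$$\exp\big(\theta\cdot\text{oscillation of }G_y\text{ on }[0,1/N]\big).$$
Define $\Lambda^-(y)$ in the same way with $-X$ in place of $X$. Put $\Lambda=\max(\Lambda^+,\Lambda^-)$ and $\bar\Lambda=\sup_{0\le y\le1}\Lambda(y)$. The field $\Lambda$ is stationary and depends only on the scenery.

*Step 1: two counts.* We claim that for all $z,l>0$,
$$\mathbb P(\mathcal N(T,z)\ge M)\le c(N)\Big(T^{1/\alpha}e^{-ml}+\frac TM\,e^{-\theta z+(n-m)l}\Big)\,\mathbb E\bar\Lambda^m. \tag{3.2}$$

By Fact 2.3, the expected number of unit cells met by $X$ before time $T+3$ is at most $cT^{1/\alpha}$. As $X$ and $\Lambda$ are independent, the first term in (3.2) bounds the probability that $\Lambda(X(t))>e^l$ for some $t\le T+3$.

Next, $\mathcal N(T,z)$ is at most the number of $j\le N(T+1)$ with $O_{j+1}+\dots+O_{j+n}>z$. Extend $X$ to negative times with stationary independent increments. The law of
$$\big(V(X(t)+\cdot),\ X(t+\cdot)-X(t)\big)$$
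does not depend on $t$. Split according to the point of $t_j,\dots,t_{j+n}$ at which $\Lambda(X(\cdot))$ is largest, and move the time origin to that point.

Given $V$, the future and the reversed past are independent copies of $X$ and $-X$. At every grid time involved, $\Lambda(X(\cdot))\le\Lambda(0)$. By the Markov property, applied outwards from the origin, each of the $n$ intervals contributes a factor at most $\Lambda(0)$. Therefore
$$\mathbb E\Big[e^{\theta(O_{j+1}+\dots+O_{j+n})};\ \max_{j\le i\le j+n}\Lambda(X(t_i))\le e^l\Big]\le(n+1)\,\mathbb E[\Lambda(0)^n;\ \Lambda(0)\le e^l].$$
The right side is at most $(n+1)e^{(n-m)l}\,\mathbb E\bar\Lambda^m$. Markov's inequality, used for each $j$ and then for the number of such $j$, gives the second term of (3.2).

*Step 2: moments.* Let $\bar O$ be the supremum over $y\in[0,1]$ of the oscillation of $G_y$ on $[0,1/N]$. Take $m$ independent copies of $X$ in the same scenery. Then
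$$\mathbb E\sup_{0\le y\le1}\Lambda^+(y)^m\le\mathbb E\exp\Big(\theta\sum_{i\le m}\bar O^{(i)}\Big).$$
Given the $m$ paths, the sum is the supremum of a centred Gaussian process. Its mean is at most $2\sum_i\mu^{(i)}$, and the variances are at most $m\sum_i\|L^{(i)}(1/N)\|^2$. By Fact 2.2(a), the last expectation is at most
$$\Big(\mathbb E\exp\big(2\theta\mu+\tfrac12m\theta^2N^{-2H}\cdot N^{2H}\|L(1/N)\|^2\big)\Big)^m.$$
Here $N^{2H}\|L(1/N)\|^2$ has the law of $\|L(1)\|^2$.

Apply Hölder's inequality, with exponent close to $1$ on the local time term. By Lemma 3.1 the term in $\mu$ adds $O(\theta^2)$ to the logarithm. By (1.2) and Fact 2.1 the other term is of order $\theta^{2\alpha/(\alpha-1)}$, which is larger. The same holds for $-X$, with the same $\kappa$. So, as $\theta\to\infty$ with $N$ fixed,
$$\begin{aligned}\log\mathbb E\bar\Lambda^m&\le(1+o(1))\,m\sup_{x\ge0}\big(\tfrac12m\theta^2N^{-2H}x-\kappa x^\alpha\big)\\&=(1+o(1))\sup_{y\ge0}\Big(\frac{m^2\theta^2}{2N^2}\,y-\frac mN\,\kappa y^\alpha\Big).\end{aligned} \tag{3.3}$$

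*Step 3: choice of parameters.* Let $(\sigma,w)$ be the maximiser in $\Psi(A,C)$, and put
$$s=(w/\kappa)^{1/\alpha},\qquad p=\frac\sigma{\alpha w},\qquad\theta=\frac1p\sqrt{\frac{2\sigma}s},\qquad m=\lceil pN\rceil,\qquad\Gamma=\sigma-pw.$$
Since $\varepsilon A\le C\le\alpha A$, both $\sigma$ and $w$ are of order $A$, with $\sigma\ge\varepsilon A/2$ and $\frac12\le p\le1$. Moreover
$$\theta\,\Psi(A,C)=2\sigma/p,\qquad\text{and either }p=1\text{ or }\sigma=A. \tag{3.4}$$
If $m/N$ is replaced by $p$, the last supremum in (3.3) is attained at $y=s$ and equals $\Gamma$. Hence $\log\mathbb E\bar\Lambda^m\le\Gamma+\Delta$, where $\Delta$ denotes any term of the form $O(A/N)+o(A)$.

Take $z=(1+\varepsilon)\Psi(A,C)$ and $ml=A+\Gamma+\varepsilon^2A/2$. The logarithm of the first term in (3.2) is at most $-r-\varepsilon^2A/2+\Delta$. By (3.4),
$$(1/p-1)(A+\Gamma)+\Gamma=2\sigma/p-C.$$
So the logarithm of the second term is at most
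$$C-r-(1+\varepsilon)\frac{2\sigma}p+\Big(\frac{2\sigma}p-C\Big)+\frac{\varepsilon^2A}2+\Delta\le-r-\frac{\varepsilon^2A}2+\Delta.$$
Choose $N$ large, and then $A_0$ large. ∎

We turn to lower bounds. For an interval $J=[t,t+a]$ put
$$L_J:=L(t+a)-L(t),\qquad g_J:=\frac{G(t+a)-G(t)}{\|L_J\|}.$$
Given $X$, the $g_J$ are jointly normal and standard, with correlations $\varrho(J,J')=\langle L_J,L_{J'}\rangle/(\|L_J\|\|L_{J'}\|)\ge0$.

A *trial on $J$ with costs $(\sigma,w)$*, where $\sigma>0$ and $w\ge\kappa$, consists of the events
$$D_J:=\{\|L_J\|^2\ge|J|^{2H}(w/\kappa)^{1/\alpha}\},\qquad E_J:=D_J\cap\{g_J\ge\sqrt{2\sigma}\}.$$
The trial *succeeds* if $E_J$ occurs. The increment of $G$ over $J$ is then at least $|J|^Hv(\sigma,w)$. With $P_\sigma:=\mathbb P(g_J\ge\sqrt{2\sigma})$ we have, for large costs,
$$\mathbb P(E_J)=P_\sigma\,\mathbb P(D_J),\qquad P_\sigma=e^{-\sigma(1+o(1))},\qquad\mathbb P(D_J)=e^{-w(1+o(1))}. \tag{3.5}$$

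**Lemma 3.4.** *Consider trials on $J$ and $J'$ with costs $(\sigma,w)$ and $(\sigma',w')$. Suppose that $J,J'$ are at distance $d>0$, and put $\delta=(\sqrt{|J||J'|}/d)^{1/\alpha}$. Then*
$$\mathbb E[\varrho(J,J');\,D_J\cap D_{J'}]\le c\,\delta\,\mathbb P(D_J)\mathbb P(D_{J'}), \tag{3.6}$$
$$\frac{\mathbb P(E_J\cap E_{J'})}{\mathbb P(E_J)\mathbb P(E_{J'})}\le1+\frac{c\,\delta}{\sqrt{P_\sigma P_{\sigma'}}}. \tag{3.7}$$
*If $Z$ counts the successes in $n$ trials of equal length and equal costs, separated by gaps of that same length, then*
$$\operatorname{Var}\Big(\frac Z{\mathbb EZ}\Big)\le\frac1{n\,\mathbb P(E_J)}+\frac c{n^{1/\alpha}P_\sigma}. \tag{3.8}$$

**Proof.** Condition on the increments of $X$ within $J$ and within $J'$. They determine the independent events $D_J,D_{J'}$, and the functions $L_J,L_{J'}$ up to translation. The displacement across the gap is independent of them and has density at most $cd^{-1/\alpha}$. Since
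$$\int\langle L_J,L_{J'}(\cdot-y)\rangle\,dy=|J||J'|,$$
the conditional mean of $\langle L_J,L_{J'}\rangle$ is at most $cd^{-1/\alpha}|J||J'|$. On $D_J\cap D_{J'}$ we have $\|L_J\|\|L_{J'}\|\ge(|J||J'|)^H$. This proves (3.6).

By Fact 2.2(b), given $X$, both normal variables exceed their thresholds with probability at most $P_\sigma P_{\sigma'}+\varrho\sqrt{P_\sigma P_{\sigma'}}$. This gives (3.7). Finally (3.8) follows from $\sum_{i\ne j\le n}|i-j|^{-1/\alpha}\le cn^{2-1/\alpha}$. ∎

**Lemma 3.5.** *For $\varepsilon>0$ there is $\delta>0$ such that, for large $T$,*
$$\mathbb P\big(I(T,1)<(1-\varepsilon)K(\log T)^\nu\big)\le\exp(-T^\delta).$$

**Proof.** Let $(\sigma,w)$ be the maximiser in $\Psi(1/\alpha,1)$, so that $\sigma\le1/\alpha$ and $\sigma+w=1$. Choose $\eta>0$ so small that $v(\sigma-7\eta,w+3\eta)\ge(1-\varepsilon)K$. Run trials on the intervals $[2i,2i+1]$ with costs $((\sigma-7\eta)\log T,\,(w+3\eta)\log T)$. Group them into $\lfloor T^\eta/2\rfloor$ consecutive blocks of $n=\lfloor T^{1-\eta}\rfloor$ trials.

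In one block, the number of $J$ for which $D_J$ occurs is binomial with mean $Q=T^{\sigma-4\eta+o(1)}$. By (3.6), the expected number of pairs of such intervals with $\varrho>T^{-\eta}$ is at most
$$cT^\eta Q^2n^{-1/\alpha}\le Q\,T^{-2\eta+o(1)}.$$
Delete one interval from each such pair. With probability at least $1/2$, at least $T^{\sigma-5\eta}$ intervals remain. This event depends only on the increments of $X$ in the block. So it occurs in some block, except with probability $2^{-\lfloor T^\eta/2\rfloor}$.

Condition on such a path $X$, and put $u^2=2(\sigma-7\eta)\log T$. By Fact 2.2(c) we may replace the remaining $g_J$ by $T^{-\eta/2}g_0+(1-T^{-\eta})^{1/2}g_i$, where $g_0,g_1,\dots$ are independent standard normals. All these trials then fail with probability at most
$$\mathbb P(g_0<-T^{\eta/2})+\mathbb P\Big(g_1<\frac{u+1}{\sqrt{1-T^{-\eta}}}\Big)^{T^{\sigma-5\eta}}\le e^{-T^\eta/2}+\exp(-T^{2\eta+o(1)}).$$
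Take $\delta=\eta/2$. ∎

## 4. Proof of Theorem 1.1(i)

Let $\beta_T$ be the denominator in (1.3). Both $\beta_T$ and $I(T,a_T)$ are non-decreasing. By regularity and the homogeneity of $\Psi$,
$$\beta_{(1+\eta)T}\le(1+\eta)^H(1+o(1))\beta_T. \tag{4.1}$$

We begin with the upper bound. By scaling, $I(T,a)$ has the law of $a^HI(T/a,1)$. Lemma 3.3, with $M=1$ and $r=\log\log T$, gives
$$\mathbb P\big(I(T,a_T)>(1+\varepsilon)\beta_T\big)\le(\log T)^{-1-\varepsilon^2/4}$$
for large $T$. This is summable along $T=(1+\eta)^k$. The Borel–Cantelli lemma and (4.1) show that the limsup is at most $1$.

For the lower bound, fix a small $\eta>0$ and put $T_k=k^{7k}$ and $b_k=(1-\eta)a_{T_k}$. At stage $k$ use the intervals
$$[\eta T_k+2ib_k,\ \eta T_k+(2i+1)b_k],\qquad0\le i<n_k:=\lfloor(T_k/a_{T_k}+1)/2\rfloor.$$
They lie in $[\eta T_k,T_k]$, and $n_k\ge T_k/(3a_{T_k})$. Let $(A_k,C_k)$ be the arguments of $\Psi$ in $\beta_{T_k}$. Take as costs $(\sigma_k,w_k)$ the maximiser in $\Psi(A_k,C_k)$ multiplied by $1-\eta$. By (3.5), for large $k$,
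$$P_{\sigma_k}\ge e^{-(1-\eta/2)A_k}\ge\frac1k\Big(\frac{a_{T_k}}{T_k}\Big)^{1/\alpha},\qquad\mathbb P(E_J)\ge e^{-(1-\eta/2)C_k}.$$

Let $Z_k$ be the number of successes at stage $k$, and $\bar Z_k=Z_k/\mathbb EZ_k$. By (3.8),
$$\operatorname{Var}\bar Z_k\le c(\log T_k)^{1-\eta/2}=o(k).$$
For large $k<k'$, intervals of the two stages are at distance at least $\eta T_{k'}/2$. So (3.7) gives
$$\operatorname{Cov}(\bar Z_k,\bar Z_{k'})\le c(\eta)\,k'\,(T_k/T_{k'})^{1/(2\alpha)}\le c(\eta)\,(k')^{-3/4}.$$
Thus $m^{-1}\sum_{m<k\le2m}\bar Z_k$ has mean $1$ and variance tending to $0$. It follows that almost surely $Z_k>0$ for infinitely many $k$. For such $k$,
$$I(T_k,a_{T_k})\ge(1-\eta)^{H+\nu}\beta_{T_k}.$$
Letting $\eta\to0$ proves (1.3). ∎

## 5. Proof of Theorem 1.1(ii)

By scaling and Lemma 3.5, for large $T$,
$$\mathbb P\big(I(T,a_T)<(1-\varepsilon)Ka_T^H\ell_T^\nu\big)\le\exp(-e^{\delta\ell_T})\le(\log T)^{-2}.$$
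The last step uses $\ell_T/\log\log\log T\to\infty$. The Borel–Cantelli lemma along $(1+\eta)^k$, with interpolation as in Section 4, shows that the liminf is at least $K$.

Lemma 3.3 with $M=1$ and $r=0$ gives
$$\mathbb P\big(I(T,a_T)>(1+\varepsilon)Ka_T^H\ell_T^\nu\big)\to0.$$
Hence the liminf is at most $K$. If $\ell_T/\log\log T\to\infty$, then $\beta_T\sim Ka_T^H\ell_T^\nu$, and the last assertion follows from part (i). ∎

## 6. Proof of Theorem 1.2

Since $I(1,h)$ has the law of $h^HI(1/h,1)$, Lemmas 3.3 and 3.5 give
$$\mathbb P\big(|I(1,h)/\psi(h)-K|>\varepsilon K\big)\le h^{\delta}$$
for some $\delta>0$ and all small $h$. Part (i) follows from the Borel–Cantelli lemma along $h_k=(1+\eta)^{-k}$ and monotonicity.

We next bound the dimension from above. Let $0<C<C_\lambda$, and choose $\varepsilon<C$ with $\lambda':=(1+\varepsilon)\Psi(1/\alpha,C)<\lambda$. Apply Lemma 3.3 with $T=1/h_k$, $M=T^{1-C}$ and $r=0$. Almost surely, for large $k$, fewer than $h_k^{C-1}$ of the intervals $[jh_k,(j+1)h_k]$, $j\le1/h_k$, contain a point $t$ with
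$$\sup_{h\le h_k}|G(t+h)-G(t)|>\lambda'\psi(h_k).$$
If $\eta$ is small, every point of $F(\lambda)$ lies in one of these intervals for infinitely many $k$. So $\dim F(\lambda)\le1-C$, and we let $C\uparrow C_\lambda$.

For the lower bound, let $0<\gamma<1-C_\lambda$. There are $\sigma,w>0$ with
$$\sigma<1/\alpha,\qquad\sigma+w<1-\gamma,\qquad v(\sigma,w)>\lambda.$$
Choose $\eta\in(0,1)$ with $v(\sigma,w)-2K\eta^H>\lambda$. For $h=2^{-n}$, run trials on $J_i=[2ih,(2i+1)h]\subset[0,1]$ with costs $(\sigma\log(1/h),\,w\log(1/h))$. The success probability is $p_n=h^{\sigma+w+o(1)}$.

Let $U_n$ be the union of the closed intervals $[2ih,(2i+\eta)h]$ over the successful $i$. By part (i), for large $n$ and $t$ in such an interval,
$$G((2i+1)h)-G(t)\ge\lambda\psi(h).$$
So every point that lies in infinitely many $U_n$ belongs to $F(\lambda)$.

Put $f_n=2(\eta p_n)^{-1}\mathbf 1_{U_n}$. For a dyadic interval $Q$ and large $n$, the integral $\int_Qf_n$ has mean $|Q|$. By (3.8) its variance is at most
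$$h^{1-\sigma-w+o(1)}+h^{1/\alpha-\sigma+o(1)},$$
which is summable in $n$. Hence $f_n(x)\,dx$ converges weakly to Lebesgue measure on $[0,1]$ almost surely.

Write $\mathrm{En}_\gamma(f)=\iint f(x)f(y)|x-y|^{-\gamma}dx\,dy$. By (3.7),
$$\mathbb E\,\mathrm{En}_\gamma(f_n)\le c(\eta,\gamma)\Big(1+\frac{h^{1-\gamma}}{p_n}+h^{1/\alpha-\sigma+o(1)}\int_h^1t^{-\gamma-1/\alpha}dt\Big).$$
This is bounded in $n$. By Fatou's lemma, $\mathrm{En}_\gamma(f_n)$ is almost surely bounded along a subsequence, to which we now restrict ourselves.

We finish with a Frostman argument of the kind used by Persson and Reeve [21]. Let $0<\gamma'<\gamma$, and let $f\ge0$ be a step function on $[0,1]$. Then $ff_n\,dx\to f\,dx$ weakly. Also $\mathrm{En}_{\gamma'}(ff_n)\to\mathrm{En}_{\gamma'}(f)$, because the region $|x-y|<\varepsilon$ contributes at most $(\sup f)^2\varepsilon^{\gamma-\gamma'}\mathrm{En}_\gamma(f_n)$.

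We can therefore choose $n_1<n_2<\cdots$ so that every product $f_{n_1}\cdots f_{n_j}$ has integral in $(1/2,2)$ and $\gamma'$-energy less than $\mathrm{En}_{\gamma'}(1)+1$. A weak limit point of these products is a nonzero measure on $\bigcap_jU_{n_j}$ with finite $\gamma'$-energy. So $\dim F(\lambda)\ge\gamma'$, and $\gamma'$ can be taken arbitrarily close to $1-C_\lambda$. ∎

## 7. Proof of Theorem 1.3

Let $X=W$ be a Brownian motion independent of the scenery. Put $\tau_0=0$, and let $\tau_{i+1}$ be the first time after $\tau_i$ at which $|W-W(\tau_i)|=1$. We may take $S_i=W(\tau_i)$. For a locally bounded function $D$ define
$$\Gamma_D(t):=2\int_0^{W(t)}D(x)\,dx-2\int_0^tD(W(s))\,dW(s).$$
By the Itô–Tanaka formula, $\Gamma_\Sigma(t)=\sum_x\zeta(x)L(t,x)$, and $\Gamma_D(t)=\int_0^tD'(W(s))\,ds$ for locally Lipschitz $D$. Smoothing $B$ and passing to the limit gives $\Gamma_B=G$.

Condition on the scenery, and let $T$ be large and $\log T\le a\le T$. Each of the following statements holds with probability at least $1-T^{-2}$.

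(a) If $|D|\le\Delta$ on $[-T,T]$, then $I_{\Gamma_D}(3T,3a)\le c\Delta\sqrt{a\log T}$.

(b) Suppose that $|\zeta|\le\Delta$ on $[-T,T]$. For all $i\le j\le2T$ with $j-i\le2a$,
$$|R(j)-R(i)-\Gamma_\Sigma(\tau_j)+\Gamma_\Sigma(\tau_i)|\le c\Delta\sqrt{a\log T},\qquad|\tau_j-\tau_i-(j-i)|\le c\sqrt{a\log T},$$
and the oscillation of $\Gamma_\Sigma$ on $[\tau_i,\tau_{i+1}]$ is at most $c\Delta\log T$.

To see this, note that $W$ leaves $[-T,T]$ before time $3T$ with exponentially small probability. Statement (a) then follows from the exponential inequality for continuous martingales and a union bound.

For (b), $\Gamma_\Sigma$ is monotone on $[\tau_i,\tau_{i+1}]$ with increment $\zeta(S_i)e_i$. Here $e_i$ is exponential of mean $1$ and independent of the past at time $\tau_i$. The differences $\tau_{i+1}-\tau_i$ are i.i.d. with mean $1$ and an exponential moment. Now apply Bernstein's inequality and a union bound over $(i,j)$.

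Use the coupling of Fact 2.4, and take $D=B-\Sigma$, $a=a_T$ and $\Delta=O(\log T)$. By regularity we may restrict $T$ to the integers. Since $\tau_n/n\to1$ and $\sqrt{a_T\log T}=o(a_T)$, the Borel–Cantelli lemma gives, for each $\eta>0$ and all large $T$,
$$I((1-\eta)T,(1-\eta)a_T)-\epsilon_T\le I_R(T,a_T)\le I((1+\eta)T,(1+\eta)a_T)+\epsilon_T,$$
where $\epsilon_T=O(a_T^{1/2}(\log T)^{3/2})$.

This error is negligible compared with the denominators in (1.3) and (1.4). If $a_T\le\sqrt T$, the ratio is $O(((\log T)^3/a_T)^{1/4})$. Otherwise it is at most $T^{-1/8+o(1)}$. Apply Theorem 1.1 to the processes $(1\pm\eta)^{-H}G((1\pm\eta)\,\cdot)$, which have the law of $G$, and let $\eta\to0$. ∎

## 8. Proof of Theorem 1.4

Let $|\zeta|\le b$. Let $\Theta_t$ be the supremum in (1.5) with the bounds $\frac12$ and $1$ replaced by $t/2$ and $t$. For $r\ge1$, replace $\phi$ by $r^{-1/2}\phi(\cdot/r)$ and $g$ by $r^{-3}g(\cdot/r)$. Since $\mathcal I$ is convex and $\mathcal I(0)=0$, this shows that $\Theta_t\le\Theta_{r^2t}\le r^3\Theta_t$. So $\Theta_t$ is continuous in $t$.

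Fix a small $\eta>0$. For an integer $k$ put $\ell=k/\eta$, and consider $n\in[e^{\ell-1/\eta},e^\ell]$. Call the intervals $(j\eta,(j+1)\eta]$ *blocks*. On the $j$-th block let $\bar g$ be the average of $\zeta(x)$ over $jk<x\le(j+1)k$.

The function $D(x)=\Sigma(x)-\int_0^x\bar g(y/\ell)\,dy$ is bounded by $2b\eta\ell$. Apply (a) and (b) of Section 7 with $T=e^\ell$ and $a=q\ell^3$. Almost surely, for large $k$, the maximum in (1.5) differs by $O(\eta)$ from
$$\max_{0\le t\le\tau_n/\ell^2}M(t),\qquad M(t):=\frac1{q\ell}\int_t^{t+q\ell}\bar g(\widetilde W(s))\,ds. \tag{8.1}$$
Here $\widetilde W(s)=W(\ell^2s)/\ell$ is a Brownian motion, and the constant in $O(\eta)$ depends only on $b$ and $q$. Also $e^\ell/\ell^3\le\tau_n/\ell^2\le e^\ell$ for large $k$.

*Upper bound.* At the cost of a further error $O(\eta)$, round $\bar g$ towards $0$ to a multiple of $\eta$, and restrict $t$ to integers $j\le e^\ell$. Outside events of summable probability, $|\widetilde W|\le e^{(1/2+\eta)\ell}$ throughout, and $\widetilde W$ moves by at most $\ell^2$ in each window.

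The *pattern* at a block is the restriction of the rounded function to the blocks within distance $\ell^2+1$ of it, extended by zero and translated to the origin. By Chernoff's bound, a given pattern $g$ has probability at most $e^{-\ell\mathcal S(g)}$. Each nonzero block adds at least $\eta\min(\mathcal I(\eta),\mathcal I(-\eta))>0$ to $\mathcal S$.

Thus, if $\mathcal S(g)>\frac12+2\eta$, a bounded number of its blocks already contribute more than $\frac12+2\eta$. The number of choices for these blocks and their values is polynomial in $\ell$. So such a pattern occurs in the range of $\widetilde W$ with probability at most $e^{-\eta\ell+o(\ell)}$. The patterns with $\mathcal S(g)\le\frac12+2\eta$ are likewise polynomially many.

Fix one of the latter, and put $w=(1+4\eta-\mathcal S(g))/q$. The function
$$F(x)=\sup\Big\{\int g\phi^2:\ \|\phi\|=1,\ \mathcal E(\phi)\le x\Big\},\qquad x>0,$$
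is non-decreasing. It is concave, because $\mathcal E$ is a convex functional of $\phi^2$. Moreover $F(w)\le\Theta_{1+4\eta}$.

Let $\beta\ge0$ be the slope of a supporting line of $F$ at $w$. Put $\theta=1/(\beta+\eta)$ and $z=\Theta_{1+4\eta}+\eta w$. For all $\phi$ with $\|\phi\|=1$,
$$\int g\phi^2\le z+(\beta+\eta)(\mathcal E(\phi)-w).$$
Hence $\lambda_0(\theta g)\le\theta z-w$.

Over the first unit of time bound $\theta g$ by $b/\eta$. For the rest of the window use Fact 2.6(a) and the Cauchy–Schwarz inequality. For every $x$ this gives
$$\mathbb P_x\Big(\int_0^{q\ell}g(\widetilde W(s))\,ds\ge q\ell z,\ |\widetilde W(q\ell)-x|\le\ell^2\Big)\le c(\eta,q)\,\ell\,e^{-q\ell w}.$$
So the probability that window $j$ starts in the pattern $g$, moves by at most $\ell^2$ and has $M(j)\ge z$ is at most
$$e^{-\ell\mathcal S(g)-q\ell w+o(\ell)}=e^{-(1+4\eta)\ell+o(\ell)}.$$
Sum over $j$ and $g$, and apply the Borel–Cantelli lemma. The limsup in (1.5) is at most $\Theta_{1+4\eta}+O(\eta)$.

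*Lower bound.* Here we sample the path at its successive returns, as in [7, Lemma 3.2]. Let $(g,\phi)$ be admissible for $\Theta_t$, where $t=1-8\varepsilon<1$. Since $t$ is arbitrary, we may assume that $\phi$ is smooth and that $g$ and $\phi$ are supported in some $(-r,r)$, $r>1$. Let $g_\eta$ be obtained by averaging $g$ over blocks. Then $\mathcal S(g_\eta)\le\mathcal S(g)$ by Jensen's inequality, and $\int g_\eta\phi^2\to\int g\phi^2$ as $\eta\to0$.

Call $y\in\eta\mathbb Z$ a *spot* if $\bar g(y+\cdot)\ge g_\eta-\eta$ on $[-r,r]$. By Cramér's theorem this has probability at least $e^{-\ell\mathcal S(g)-o(\ell)}$. The events are independent for points more than $2r+2$ apart. As $\mathcal S(g)\le\frac12-4\varepsilon$, almost surely for large $k$ there are at least
$$e^{(1/2-\varepsilon-\mathcal S(g)-o(1))\ell}$$
spots so separated in $[-e^{(1/2-\varepsilon)\ell},e^{(1/2-\varepsilon)\ell}]$. By Fact 2.5 applied to $W$, before time $e^\ell/\ell^3$ the process $\widetilde W$ spends at least $e^{(1-2\varepsilon-\mathcal S(g)-o(1))\ell}$ time units within distance $1$ of a spot.

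Start a window of length $q\ell$ when $\widetilde W$ first comes within distance $1$ of a spot. Start the next one at the first such time after the previous window has ended, and so on. For large $k$, at least $e^{(1-3\varepsilon-\mathcal S(g))\ell}$ windows start before time $e^\ell/\ell^3$.

Given the scenery and the past, each window satisfies $M\ge\int g_\eta\phi^2-2\eta$ with probability at least $e^{-q\ell\mathcal E(\phi)-o(\ell)}$, by Fact 2.6(b). Since $\mathcal S(g)+q\mathcal E(\phi)\le1-8\varepsilon$, the first $e^{(1-3\varepsilon-\mathcal S(g))\ell}$ windows all fail with probability at most $\exp(-e^{4\varepsilon\ell})$. This is summable in $k$.

By (8.1), the liminf in (1.5) is at least $\int g_\eta\phi^2-O(\eta)$. Let $\eta\to0$, optimise over $(g,\phi)$, and let $t\uparrow1$. Together with the upper bound, this proves (1.5). ∎
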